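\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\stm}[2]{\par\medskip\noindent(#1)\ {\itshape #2}\par\medskip}
\title{Covering an intersecting family by pairs: the exponent is $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Abstract and introduction}

Zolt\'an F\"uredi and Paul Seymour (see \cite{KK2}) conjectured that every
intersecting family of subsets of an $n$-set can be covered by $n$ pairs. Here
a set of pairs \emph{covers} a family if each member of the family contains one
of the pairs. All members are assumed to have at least two points. Let $c(n)$
be the least number of pairs that is always sufficient. The lines of a
projective plane with $n$ points need exactly $n$ pairs.

The conjecture is a strong form of the case $t=1$ of a conjecture of David
Larman \cite{Lar} (1984), which is the partition problem of Karol Borsuk
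\cite{Bor} for $0/1$-vectors of constant weight. Jeff Kahn and Gil Kalai
refuted the conjectures of Borsuk and Larman (for large $t$) in \cite{KK1}
(1993), and the conjecture of F\"uredi and Seymour in \cite{KK2} (1994). See
\cite[Section 2.2]{Kal} for the background. So $c(n)$ can exceed $n$, and the
problem is to find its rate of growth. We know of no earlier determination of
the exponent.

We show that the exponent is $4/3$:

\stm{1}{There is a constant $a>0$ such that for all large $n$
$$ a\,\frac{n^{4/3}}{(\ln n)^{1/3}}\;\le\; c(n)\;\le\; 1.2\,n^{4/3}. $$}

Thus the conjectured bound fails by a factor $n^{1/3-o(1)}$, and by no more.
The same proof handles $t$-intersecting families and covers by $r$-sets, see
(2) below. For $t\ge\ln n$ it gives the answer up to a constant factor. The
families that attain the lower bounds are uniform.

The upper bounds combine two standard arguments, and no novelty is claimed for
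them. The contribution is the construction. We take many random base sets and
mark a few random points in the intersection of every two of them. A member of
the family is a large subset of a base set that retains a majority of the marked
points in each of these intersections. Given a small set of pairs, we delete
from a suitable base set all points of the pairs lying in it. This may remove
some intersections completely. But the marked points are so sparse that enough
of them can be put back without restoring any of the pairs.

Majorities together with expansion have been used in data storage, by Upfal and
Wigderson \cite{UW} and by Buhrman, Miltersen, Radhakrishnan and Venkatesh
\cite{BMRV}. Sections 6 and 7 use these two devices in a similar way. Of
\cite{KK2} we quote only the conclusion stated in its abstract, and no result
of that paper enters the proof.

\section{Covers of $t$-intersecting families}

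A family is \emph{$t$-intersecting} if any two members have at least $t$ common
points, and \emph{uniform} if all members have the same size. Throughout,
$r\ge2$ is a fixed integer and
$$\gamma=\frac{(r-1)^2}{2r-1},\qquad\text{so that}\qquad
1+\gamma=\frac{r^2}{2r-1}.$$
An \emph{$r$-graph} $H$ is a set of $r$-subsets of the ground set, called its
\emph{edges}. It \emph{covers} a family if every member contains an edge. A set
containing no edge is \emph{$H$-free}.

Let $c_r(n,t)$ be the least number such that every $t$-intersecting family on
$n$ points, all of whose members have at least $r$ points, is covered by an
$r$-graph with at most that many edges. Then $c(n)=c_2(n,1)$. The full result
is this:

\stm{2}{There are constants $a_r,b_r>0$ such that for all large $n$ and all
integers $t$ with $r-1\le t\le n/2$
$$ a_r\,n\left(\frac{n}{t+\ln n}\right)^{\gamma}\;\le\; c_r(n,t)\;\le\;
   b_r\,n\left(\frac{n}{t}\right)^{\gamma}. $$
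The lower bound holds already for uniform families.}

For $r=2$ we have $\gamma=1/3$, so (2) contains the lower bound in (1). For
every fixed $t$, it shows that covering $t$-intersecting families by
$(t+1)$-sets has the exponent $(t+1)^2/(2t+1)$.

Below, the constants in $O(\cdot)$ and the meaning of ``large $n$'' depend on
$r$ only.

\section{Three auxiliary facts}

We use the Chernoff bounds in the following form (see \cite[Chapter 4]{MU}).
Let $Z$ be a binomial random variable, $\mu>0$, and $0<\theta\le1$. Then
$$\begin{array}{ll}
\Pr(Z\le(1-\theta)\mu)\le e^{-\theta^2\mu/2}&\text{if }\mathrm{E}Z\ge\mu,\\[2pt]
\Pr(Z\ge(1+\theta)\mu)\le e^{-\theta^2\mu/3}&\text{if }\mathrm{E}Z\le\mu.
\end{array}$$

The second fact is Hall's theorem \cite{Hal}, applied to $h$ copies of each set.
Let $h$ be a positive integer. If any $s$ out of finitely many finite sets have
a union of size at least $hs$, for every $s$, then these sets have pairwise
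disjoint subsets of size $h$.

The third fact is a special case of an inequality of Finner \cite{Fin}.

\stm{3}{Suppose that each of the events $E_1,\dots,E_l$ is determined by some
out of finitely many independent random variables, and that each variable is
used by at most two events. Then
$\Pr(E_1\cap\dots\cap E_l)\le\prod_i\Pr(E_i)^{1/2}$.}

For completeness, here is the proof. Start with the indicator functions $f_i$
of the events and pick one variable $\xi$. Replace each $f_i$ that depends on
$\xi$ by $(\mathrm{E}_\xi f_i^2)^{1/2}$. This preserves $\mathrm{E}f_i^2$. At most
two functions are affected, so by the Cauchy--Schwarz inequality
$\mathrm{E}\prod_i f_i$ does not decrease. After all variables have been treated,
$f_i$ is the constant $\Pr(E_i)^{1/2}$.

\section{The upper bounds}

The first ingredient is the partition construction of Tur\'an \cite{Tur}.

\stm{4}{Let $X$ be a set of $x$ points and let $y\ge r$ be an integer. The
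subsets of $X$ with at least $y$ points are covered by an $r$-graph with at most
$(4r)^r x^r/y^{r-1}$ edges.}

We may assume $y\le x$. Put $g=\lfloor (y-1)/(r-1)\rfloor$, so that
$y/(2r)\le g\le x$. Divide $X$ into $g$ classes of size at most
$\lceil x/g\rceil\le 2x/g$, and take all $r$-sets inside a class. There are at
most $g(2x/g)^r\le(4r)^rx^r/y^{r-1}$ of them. A set with at least $y>g(r-1)$
points has $r$ points in one class. This proves (4).

Now let $\F$ be a family as in the definition of $c_r(n,t)$, and put
$$K=\left\lceil (n^r t^{r-1})^{1/(2r-1)}\right\rceil .$$
Call a member \emph{small} if it has at most $K$ points. By (4), the other
members are covered by $O(n^r/K^{r-1})$ edges. If there are small members, fix
one of them, $A$.

If $t\ge r$, every member has at least $t$ points in $A$. By (4) with $X=A$ and
$y=t$, we need $O(K^r/t^{r-1})$ edges.

If $t=r-1$, we use the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}.
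Every member contains a $t$-subset $S$ of $A$. If one such $S$ lies in all small
members, its at most $n$ supersets of size $r$ cover them. Otherwise choose for
each $S$ a small member $C_S$ that does not contain $S$. A member containing $S$
meets $C_S$ in at least $t$ points, and at most $t-1$ of these are in $S$. So
the sets $S\cup\{z\}$ with $z\in C_S\setminus S$ form a cover. Their number is
at most $K^r$.

By the choice of $K$, all these numbers are $O(n(n/t)^\gamma)$. This is the
upper bound in (2).

For $r=2$ and $t=1$ take instead $K=\lceil(n^2/4)^{1/3}\rceil$, and cover the
members with more than $K$ points by the pairs inside $K$ nearly equal classes.
This gives
$$c(n)\le K\binom{\lceil n/K\rceil}{2}+\max(n,K^2)
      =\bigl(3\cdot4^{-2/3}+o(1)\bigr)n^{4/3}.$$
Because $3\cdot 4^{-2/3}<1.2$, the upper bound in (1) follows.

\section{A system of base sets}

We turn to the lower bound in (2). Put
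$$j=2000\,r\,(t+\lceil\ln n\rceil),\qquad
  m=\left\lfloor (n/j)^{1/(2r-1)}\right\rfloor .$$
Until Section 9 we assume $m\ge1000$. The remaining parameters are
$$q=m^{r-1},\qquad \lambda=jm,\qquad k=\lambda q=jm^r,\qquad
  N=n^{r+1},\qquad M=\frac{kq^r}{8000\,r}.$$
Observe that $q\ge1000$, that $j$, $\lambda$ and $k$ are multiples of $2000$, and
that $kq=jm^{2r-1}\le n$. From $e^{-j/500}\le n^{-4r}$ we get

\stm{5}{$N^2e^{-j/500}\le 1/n$.}

Let $V$ be a set of $N$ indices. For large $n$ there are $k$-subsets $B_v$,
$v\in V$, of the ground set with the following three properties.

\stm{6}{$|B_u\cap B_v|\le1.01\lambda$ for all different $u,v\in V$.}

\stm{7}{$\bigl|\bigcup_{u\in U}(B_u\cap B_v)\bigr|\ge0.99\lambda|U|$ for all
$v\in V$ and all $U\subseteq V\setminus\{v\}$ with $|U|\le q/100$.}

\stm{8}{For every $r$-graph $H$ with at most $M$ edges, there are at least $N/2$
indices $v$ such that $B_v$ contains at most $k/(2000r)$ edges of $H$.}

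To obtain them, take $k$ disjoint groups of $q$ points each. Let $B_v$ consist
of one uniformly random point from each group, all choices being independent.

The size of $B_u\cap B_v$ is binomial with mean $\lambda\ge1000j$. It exceeds
$1.01\lambda$ with probability at most $e^{-10^{-4}\lambda/3}\le e^{-j/500}$. By
(5), property (6) fails with probability at most $1/n$.

For $|U|=s$ with $1\le s\le q/100$, the size of the union in (7) is binomial
with mean
$$k\left(1-\Bigl(1-\frac1q\Bigr)^{s}\right)\ge
  k\left(\frac sq-\frac{s^2}{2q^2}\right)\ge0.995\lambda s .$$
We have $0.99<0.995^2$. The Chernoff bound with $\theta=0.005$ shows that the
size is below $0.99\lambda s$ with probability at most
$e^{-10^{-5}\lambda s}\le e^{-js/500}$. There are at most $N^{2s}$ choices of $v$
and $U$. By (5), property (7) fails with probability at most
$\sum_{s\ge1}n^{-s}$.

A given $r$-set lies in $B_v$ with probability at most $q^{-r}$. So for a fixed
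$H$ as in (8), the expected number of edges in $B_v$ is at most $k/(8000r)$. By
Markov's inequality, $B_v$ contains more than $k/(2000r)$ edges with probability
at most $1/4$. These events are independent for different $v$. So at least $N/2$
of them occur with probability at most $e^{-N/12}$. There are at most $2^{n^r}$
$r$-graphs, and $2^{n^r}e^{-N/12}\to0$.

Hence (6), (7) and (8) can be satisfied together. From now on the sets $B_v$ are
fixed.

\section{A division of a small part of a base set}

A small subset $D$ of a base set may contain some of the intersections with
other base sets completely. The next statement says that the points of $D$ can
be shared out among the intersections so that each of them keeps most of its
points.

\stm{9}{Let $v\in V$ and $D\subseteq B_v$ with $|D|=k/1000$. There are sets
$P_u\subseteq B_u\cap B_v$, $u\in V\setminus\{v\}$, each of size at least
$0.79\lambda$, such that no point of $D$ lies in two of them.}

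Write $L_u=B_u\cap B_v$. Call $u$ \emph{heavy} if $|L_u\cap D|>0.2\lambda$. If $u$
is not heavy, put $P_u=L_u\setminus D$. By (7) with $|U|=1$ we have
$|L_u|\ge0.99\lambda$, and therefore $|P_u|\ge0.79\lambda$.

If $u$ is heavy, then $|L_u\setminus D|\le0.81\lambda$ by (6). So for any set $U$
of at most $q/100$ heavy indices, (7) gives
$$0.99\lambda|U|\le\Bigl|\bigcup_{u\in U}L_u\Bigr|\le|D|+0.81\lambda|U| .$$
Because $|D|=\lambda q/1000$, this implies $|U|\le q/180$. But
$\lfloor q/100\rfloor>q/180$, since $q\ge1000$. Hence there are fewer than
$\lfloor q/100\rfloor$ heavy indices altogether.

Thus (7) applies to every set of heavy indices. By Hall's theorem, the sets
$L_u$ with $u$ heavy have pairwise disjoint subsets $P_u$ of size $0.99\lambda$.
The other sets $P_u$ do not meet $D$. This proves (9).

\section{A construction of the family}

For each unordered pair of different indices $u,v$ choose a random set
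$$I_{uv}=I_{vu}\subseteq B_u\cap B_v$$
by including each point with probability $1/m$. The choices are independent for
all points and all pairs of indices. Put $d=k/2000$ and
$$\F_v=\bigl\{A\subseteq B_v:\ |A|=k-d,\ \ |A\cap I_{uv}|\ge0.6j
  \text{ for all }u\ne v\bigr\},\qquad \F=\bigcup_{v\in V}\F_v .$$
The family $\F$ is uniform, and its members have at least $r$ points.

\stm{10}{With probability at least $1-1/n$, the family $\F$ is
$t$-intersecting.}

By (6), the size of $I_{uv}$ is binomial with mean at most $1.01j$. The Chernoff
bound with $\theta=0.08$ shows that it exceeds $1.1j$ with probability at most
$e^{-j/500}$. By (5), with probability at least $1-1/n$ all sets $I_{uv}$ have at
most $1.1j$ points. Assume this.

Let $A\in\F_v$ and $A'\in\F_w$. If $w\ne v$, put $u=w$. If $w=v$, take any
$u\ne v$. In both cases each of $A$ and $A'$ has at least $0.6j$ points in
$I_{uv}$. Therefore
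$$|A\cap A'|\ge0.6j+0.6j-1.1j=0.1j\ge t .$$

\section{Members that avoid a given $r$-graph}

\stm{11}{Fix an $r$-graph $H$ and an index $v$ such that $B_v$ contains at most
$k/(2000r)$ edges of $H$. With probability at least $3/4$, the family $\F_v$ has
an $H$-free member.}

The edges inside $B_v$ contain at most $d$ points in total. Choose a set
$T\subseteq B_v$ of size $d$ that contains all these edges, and a set
$T'\subseteq B_v\setminus T$ of size $d$. The set $T'$ will serve only to adjust
the size of the member. Apply (9) to $D=T\cup T'$. The sets $T$, $T'$ and $P_u$
depend on $H$, $v$ and the base sets, but not on the random sets $I_{uv}$.

Define
$$W=D\cap\bigcup_{u\ne v}(P_u\cap I_{uv}).$$
Each point of $D$ lies in at most one $P_u$. So the points of $D$ belong to $W$
independently, each with probability at most $1/m$. We need three events.

\begin{itemize}
\item[(a)] $|P_u\cap I_{uv}|\ge0.7j$ for all $u\ne v$.

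Each of these sizes is binomial with mean at least $0.79j$. By the Chernoff
bound with $\theta=0.1$ and by (5), this event fails with probability at most
$Ne^{-j/500}\le1/n$.

\item[(b)] $W$ contains at most $0.1j$ edges of $H$.

The expected number of edges in $W$ is at most $m^{-r}k/(2000r)=j/(2000r)$. By
Markov's inequality, this event fails with probability at most $1/400$.

\item[(c)] $|W|\le d$.

The expected size of $W$ is at most $2d/m$. So this event fails with probability
at most $2/m\le1/500$.
\end{itemize}

For large $n$, all three hold with probability at least $3/4$. Assume that they
do. Form a set $R$ by choosing one point from each edge inside $W$, and put
$$A_0=(B_v\setminus D)\cup(W\setminus R).$$
For every $u\ne v$, the set $A_0$ contains $(P_u\cap I_{uv})\setminus R$. By (a)
and (b),
$$|A_0\cap I_{uv}|\ge0.7j-0.1j=0.6j .$$

The set $A_0\cup T'$ is $H$-free. Indeed, an edge in this subset of $B_v$ would
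lie in $T$, and hence in $W\setminus R$. The choice of $R$ excludes that.

By (c) we have $|A_0|\le k-d$. The set $A_0\cup T'$ contains $B_v\setminus T$, so
it has at least $k-d$ points. Hence there is a set $A$ of size $k-d$ with
$A_0\subseteq A\subseteq A_0\cup T'$. It is an $H$-free member of $\F_v$. This
proves (11).

\section{The lower bound}

Fix an $r$-graph $H$ with at most $M$ edges. By (8), statement (11) applies to
at least $N/2$ indices $v$. For each of them let $E_v$ be the event that $\F_v$
has no $H$-free member. Then $\Pr(E_v)\le1/4$.

The event $E_v$ is determined by the sets $I_{uv}$, $u\ne v$. These random sets
are independent, and $I_{uv}$ is used only by $E_u$ and $E_v$. If $H$ covers
$\F$, all the events $E_v$ occur. So (3) gives
$$\Pr(H\text{ covers }\F)\le(1/4)^{N/4}=2^{-N/2}.$$
There are at most $2^{n^r}$ $r$-graphs, and $N=n^{r+1}$. With probability tending
to $1$, therefore, no $r$-graph with at most $M$ edges covers $\F$. Together with
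(10), this yields a uniform $t$-intersecting family that needs more than $M$
edges.

Because $m\ge\frac12(n/j)^{1/(2r-1)}$, we have
$$M=\frac{j\,m^{r^2}}{8000\,r}\ \ge\ \frac{2^{-r^2}}{8000\,r}\;
   n\left(\frac nj\right)^{\gamma}.$$
Since $j\le4000\,r\,(t+\ln n)$, the lower bound in (2) follows if $m\ge1000$.

If $m<1000$, then $n/(t+\ln n)=O(1)$, and a linear lower bound is enough. Take
all sets of size $\lceil(n+t)/2\rceil$. They form a uniform $t$-intersecting
family. If $H$ has at most $\lfloor(n-t)/2\rfloor$ edges, deleting one point from
each edge leaves an $H$-free set that contains a member. So a cover has at least
$(n-t)/2\ge n/4$ edges.

This completes the proofs of (2) and (1).

\section{What remains open}

For $\ln n\le t\le n/2$ and large $n$, statement (2) determines $c_r(n,t)$ up to
a constant factor. For example, $c_2(n,t)$ has the order $n^{4/3}t^{-1/3}$ in that
range. For $t=1$, a factor $(\ln n)^{1/3}$ remains between the two bounds in (1).
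Any two members of our family share at least $\ln n$ points, and by (2) it is
optimal up to a constant among families with that property. So a better example
would need some intersections of size $o(\ln n)$.

The case $t=1$ of Larman's conjecture asks for a division of an intersecting
family into $n$ subfamilies that are $2$-intersecting. The members containing a
fixed pair form such a subfamily. By (1), divisions of this special kind give
the bound $O(n^{4/3})$ and cannot give a smaller exponent. Our families are
themselves $2$-intersecting, so they do not decide Larman's question.

\end{document}
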